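\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SU}{SU}

\begin{document}

\title[Symmetries and potential of strong HKT $8$-manifolds]{On the symmetries and the soliton potential of compact strong HKT $8$-manifolds}
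\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brienza, Fino, Grantcharov and Verbitsky showed that a compact simply connected strong HKT $8$-manifold which is not hyper-K\"ahler carries an action of $\mathfrak{u}(1)\oplus\mathfrak{su}(2)$ rotating the complex structures, and hence is a Hopf fibration over an orbifold. We give a short proof, which assumes only that the Lee form is not closed. It rests on the fact that the Obata derivative of the canonical vector field is Bismut-parallel. Their main theorem also asserts that the soliton potential is constant. This assertion is false: we give explicit counterexamples on $\SU(3)$, and we derive the equation which the potential does satisfy.
\end{abstract}

\maketitle

\section{Introduction}

A hyper-Hermitian manifold $(M,I,J,K,g)$ is \emph{hyper-K\"ahler with torsion} (HKT) if its three Hermitian structures have the same Bismut connection, and \emph{strong HKT} if moreover the torsion $3$-form $H$ is closed. These geometries come from supersymmetric sigma models \cite{HP}. The standard compact examples are hyper-K\"ahler manifolds and Joyce's hypercomplex Lie groups \cite{Jo} with a compatible bi-invariant metric.

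A compact strong HKT manifold is a steady gradient soliton of the generalized Ricci flow. If $f$ is the soliton potential and $\theta$ the Lee form, then $V=\frac12(\theta^\sharp-\grad f)$ is Bismut-parallel, and it vanishes only in the hyper-K\"ahler case \cite{GFJS,ABLS}. The main theorem of Brienza, Fino, Grantcharov and Verbitsky \cite[Theorem 5.4]{BFGV} concerns compact simply connected strong HKT $8$-manifolds which are not hyper-K\"ahler. With $g$ scaled so that $|V|=1$, it makes three assertions:
\begin{enumerate}[label=(\Alph*)]
\item $V,IV,JV,KV$ span an involutive distribution, with Lie algebra $\mathfrak{u}(1)\oplus\mathfrak{su}(2)$;
\item $f$ is constant;
\item $\Lie_{IV}\omega_J=\omega_K$, $\Lie_{JV}\omega_K=\omega_I$ and $\Lie_{KV}\omega_I=\omega_J$.
\end{enumerate}
(In \cite{BFGV} the identities (C) carry minus signs, which amounts to replacing $V$ by $-V$; see Remark \ref{rmk:sign}.) It is then deduced that $M$ is a Hopf fibration over a $4$-dimensional orbifold \cite[Theorem 6.1]{BFGV}.

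The proof in \cite{BFGV} obtains involutivity from real analyticity, and then computes the structure equations of the transverse geometry. The last step of its proof of (C) relies on (B). Papadopoulos \cite{Pa} observed that brackets of Bismut-parallel fields are again parallel, so that in dimension $8$ either the four fields close under the bracket or $M$ is a group manifold. This is a quick route to involutivity, but by itself it neither excludes the abelian algebra nor gives (C). Stecker \cite{St} takes (A) and (C) as the input for a submersion theorem, and related symmetry reductions are studied by Kennon and Streets \cite{KS}. Assertion (B) bears on the following question, raised in \cite{Pa}; see also \cite{BS}.

\begin{question}\label{qst}
Is every compact strong HKT manifold locally the product of a hyper-K\"ahler manifold and a group manifold?
\end{question}

We give a short proof of (A), (C) and the fibration theorem, under a weaker hypothesis. We do not prove (B), because \emph{(B) is false}.

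In Section \ref{sec:parallel} we show, in any dimension, that $S=-2\nabla^{Ob}V$ is a symmetric Bismut-parallel endomorphism of trace $8|V|^2$, where $\nabla^{Ob}$ is the Obata connection. Assertions (A) and (C) both follow once $S=\operatorname{Id}$. In Section \ref{sec:main} we prove this equality in dimension $8$, assuming only $d\theta\not\equiv0$. Since $S$ is parallel, its eigenspaces can be identified at a single point, and its two eigenvalues are then fixed by one commutator and one application of Stokes' theorem. No analyticity and no transverse structure equations are needed. The Hopf fibration is deduced in Section \ref{sec:hopf}.

In Section \ref{sec:potential} we find the equation that replaces (B), and we locate the sign error in its proof. We then construct strong HKT structures on $\SU(3)$ with non-constant potential. They also answer Question \ref{qst} in the negative.

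\section{Parallel vector fields on strong HKT manifolds}\label{sec:parallel}

All manifolds are connected, $\Delta=\operatorname{div}\grad$, and $L,L'$ denote elements of $\{I,J,K\}$. For a Hermitian structure $(L,g)$ in complex dimension $m$ we put $\omega_L=g(L\cdot,\cdot)$. The Bismut connection is $\nabla^B=\nabla^{LC}+\frac12H$, and its torsion $T^B$ is given by
\[
g(T^B(X,Y),Z)=H(X,Y,Z)=d\omega_L(LX,LY,LZ).
\]
It preserves $g$ and $L$. The Lee form is defined by $d\omega_L^{m-1}=\theta\wedge\omega_L^{m-1}$. Equivalently, for an orthonormal frame $\{e_i\}$,
\begin{equation}\label{eqn:lee}
\theta(X)=\tfrac12\sum_i d\omega_L(X,e_i,Le_i)=-\tfrac12\sum_iH(LX,e_i,Le_i).
\end{equation}
A Hermitian structure is \emph{Bismut Hermitian-Einstein} (BHE) if $dH=0$ and the restricted holonomy of $\nabla^B$ lies in $\SU(m)$. The following known result provides the objects appearing in (A), (B) and (C).

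\begin{proposition}[{\cite{GFJS}, \cite[Proposition 2.6]{ABLS}}]\label{prop:BHE}
On a compact BHE manifold there is a function $f$, unique up to an additive constant, such that
\begin{equation}\label{eqn:soliton}
Ric^{LC}-\tfrac14H^2+\nabla^2f=0,\qquad \delta H+\iota_{\grad f}H=0,
\end{equation}
where $H^2(X,Y)=g(\iota_XH,\iota_YH)$. The vector field $V=\frac12(\theta^\sharp-\grad f)$ is Bismut-parallel and holomorphic. It vanishes if and only if the structure is K\"ahler.
\end{proposition}

For the rest of this section $(M,I,J,K,g)$ is a compact strong HKT manifold, and \emph{parallel} means $\nabla^B$-parallel. The holonomy of $\nabla^B$ lies in $\operatorname{Sp}(m/2)\subset\SU(m)$, so the three Hermitian structures are BHE. They have the same Lee form \cite{IP}, and \eqref{eqn:soliton} involves only $g$ and $H$. Hence they have the same $f$ and the same $V$. Thus
\[
V_0=V,\qquad V_1=IV,\qquad V_2=JV,\qquad V_3=KV
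\]
are parallel, $\Lie_VL=0$ for every $L$, and $V$ has no zeros unless $M$ is hyper-K\"ahler.

For a vector field $U$, let $T_U$ be the skew-symmetric endomorphism $T^B(U,\cdot)$. The next lemma is standard; the principle behind its last claim is the one used in \cite{Pa}.

\begin{lemma}\label{lem:parallel}
Let $U$ be a parallel vector field. Then $U$ is Killing, $dU^\flat=\iota_UH$ and $U(f)=0$. If $E$ is a parallel endomorphism, then $\Lie_UE=-[T_U,E]$, and this endomorphism is parallel.
\end{lemma}

\begin{proof}
We have $g(\nabla^{LC}_XU,Y)=\frac12H(U,X,Y)$, so $U$ is Killing and $dU^\flat=\iota_UH$. Since $dH=0$, we get $\Lie_UH=d\iota_UH=0$. The flow of $U$ therefore preserves $g$ and $H$. So it preserves $\nabla^B$, and $\Lie_UE$ is parallel. It also preserves $f$ up to constants, so $U(f)$ is constant, and this constant vanishes because $f$ has a critical point. Finally, $[U,X]=\nabla^B_UX-T_UX$ gives $\Lie_UE=-[T_U,E]$.
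\end{proof}

Recall that the Obata connection $\nabla^{Ob}$ is the unique torsion-free connection preserving $I$, $J$ and $K$ \cite{Ob}.

\begin{definition}
We denote by $S$ the endomorphism $X\mapsto-2\nabla^{Ob}_XV$.
\end{definition}

\begin{proposition}\label{prop:S}
The endomorphism $S$ is parallel and symmetric, and it commutes with $I,J,K$ and $T_V$. Moreover $\tr S=8|V|^2$, and
\begin{equation}\label{eqn:rotation}
\Lie_{LV}L'=\tfrac12[L,L']\,S .
\end{equation}
\end{proposition}

\begin{proof}
As $\nabla^{Ob}$ is torsion-free and preserves $L'$, every vector field $U$ satisfies $\Lie_UL'=-[\nabla^{Ob}U,L']$. Taking $U=V$ shows that $S$ commutes with $I,J,K$. Taking $U=LV$, for which $\nabla^{Ob}U=-\frac12LS$, gives \eqref{eqn:rotation}. In particular, by Lemma \ref{lem:parallel},
\[
KS=\Lie_{IV}J=-[T_{IV},J]
\]
is parallel and skew-symmetric. Hence $S$ is parallel and symmetric. The flow of $V$ preserves $\nabla^{Ob}$ and $V$, so $[T_V,S]=-\Lie_VS=0$. Finally, by \eqref{eqn:lee} and $V(f)=0$,
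\[
\tr S=\tr\big(K[T_{IV},J]\big)=2\tr(IT_{IV})=-2\sum_iH(IV,e_i,Ie_i)=4\,\theta(V)=8|V|^2. \qedhere
\]
\end{proof}

\section{Symmetries of strong HKT $8$-manifolds}\label{sec:main}

Let $M$ be a compact strong HKT $8$-manifold which is not hyper-K\"ahler, and scale $g$ so that $|V|=1$. If $M$ is simply connected, or just $b_1(M)=0$, then $d\theta=2\,dV^\flat$ is not identically zero. Otherwise the nowhere vanishing form $V^\flat$ would be exact on a compact manifold.

Let $\F$ be the parallel distribution spanned by $V_0,\dots,V_3$. Both $\F$ and $\F^\perp$ are bundles of quaternionic lines, which we orient by $I$. Put
\[
\nu=V_0^\flat\wedge V_1^\flat\wedge V_2^\flat\wedge V_3^\flat,\qquad F_a=dV_a^\flat=\iota_{V_a}H=g(T_{V_a}\cdot,\cdot).
\]
Let $F_a^+$ and $F_a^-$ be the self-dual and anti-self-dual parts of the restriction of $F_a$ to $\F^\perp$. We normalize norms so that $\alpha\wedge*\alpha=|\alpha|^2\vol$. Recall that a $2$-form on a quaternionic line is anti-self-dual if and only if it is invariant under $I$, $J$ and $K$.

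\begin{theorem}\label{thm:main}
Let $(M,I,J,K,g)$ be a compact strong HKT $8$-manifold with $d\theta\not\equiv0$, for instance a simply connected one which is not hyper-K\"ahler. Scale $g$ so that $|V|=1$. Then $S=\operatorname{Id}$, and:
\begin{enumerate}[label=\arabic*.]
\item $V$ commutes with $IV,JV,KV$, and
\[
[IV,JV]=KV,\qquad[JV,KV]=IV,\qquad[KV,IV]=JV,
\]
so $\F$ is involutive and the four fields span a copy of $\mathfrak{u}(1)\oplus\mathfrak{su}(2)$;
\item $\Lie_{IV}\omega_J=\omega_K$, \ $\Lie_{JV}\omega_K=\omega_I$ \ and \ $\Lie_{KV}\omega_I=\omega_J$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the eigenspaces.} By Lemma \ref{lem:parallel}, $[T_V,L]=-\Lie_VL=0$. So $\ker T_V$ is a quaternionic subspace, and it contains $V$. Choose a point $p$ where $F_0=\frac12d\theta$ is non-zero. As $\dim M=8$, the kernel of $T_V$ at $p$ is exactly $\F_p$. Since $S$ commutes with $T_V$ and is symmetric, it preserves $\F_p$ and $\F_p^\perp$. Its eigenspaces are quaternionic, so it is a real scalar on each of these two lines. As $S$ and $\F$ are parallel, there are constants $\lambda,\mu$ such that, on all of $M$,
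\[
S|_{\F}=\lambda\operatorname{Id},\qquad S|_{\F^\perp}=\mu\operatorname{Id}.
\]
From $\tr S=8$ we get $\lambda+\mu=2$.

\smallskip
\emph{Step 2: $\mu^2=\lambda\mu$.} We have $[V,LV]=0$ because $\Lie_VL=0$. By \eqref{eqn:rotation},
\begin{equation}\label{eqn:bracket}
[IV,JV]=(\Lie_{IV}J)V=KSV=\lambda KV,
\end{equation}
and likewise for the cyclic permutations of $I,J,K$. The Killing fields $V_a$ therefore preserve $\F$ and $\F^\perp$, and hence $S$. Using \eqref{eqn:rotation} again,
\[
\lambda JS=\lambda\,\Lie_{KV}I=\Lie_{IV}\Lie_{JV}I-\Lie_{JV}\Lie_{IV}I=\Lie_{IV}(-KS)=JS^2 .
\]
On $\F^\perp$ this reads $\lambda\mu=\mu^2$.

\smallskip
\emph{Step 3: $\mu\neq0$.} We have $d\nu=\sum_aF_a\wedge\iota_{V_a}\nu$. The $9$-form $H\wedge F_a\wedge\nu$ is zero, and contracting it with $V_a$ gives $H\wedge F_a\wedge\iota_{V_a}\nu=F_a\wedge F_a\wedge\nu$. Since $dH=0$, it follows that
\begin{equation}\label{eqn:stokes}
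d(H\wedge\nu)=-\sum_{a=0}^3F_a\wedge F_a\wedge\nu=\sum_{a=0}^3\big(|F_a^-|^2-|F_a^+|^2\big)\vol .
\end{equation}
Suppose that $\mu=0$. By \eqref{eqn:rotation} and $\Lie_VL=0$, all the endomorphisms $[T_{V_a},L]=-\Lie_{V_a}L$ vanish on $\F^\perp$. So the restriction of each $F_a$ to $\F^\perp$ is invariant under $I,J,K$, that is, $F_a^+=0$. Integrating \eqref{eqn:stokes} gives $F_a^-=0$ as well. Since $\F\subset\ker F_0$, we obtain $F_0=0$, contrary to the hypothesis.

\smallskip
Hence $\lambda=\mu=1$. Statement 1 is now \eqref{eqn:bracket}. Statement 2 follows from \eqref{eqn:rotation}, because the fields $V_a$ are Killing.
\end{proof}

\begin{remark}\label{rmk:sign}
The computations of \cite{BFGV} use the trace formula $\theta(X)=+\frac12\sum_iH(LX,e_i,Le_i)$. Its sign is opposite to that of \eqref{eqn:lee}, and this has the effect of replacing $V$ by $-V$. Written for $-V$, statement 2 becomes $\Lie_{IV}\omega_J=-\omega_K$ and its cyclic permutations, as printed there.
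\end{remark}

\begin{remark}
The idea of looking at $\ker d\theta$ comes from \cite{BFGV}. The relations $\lambda+\mu=2$ and $\mu^2=\lambda\mu$ also appear there, as the outcome of the structure equations, for the constants $a=-\lambda$ and $b=-\mu$. In that paper $\nabla^{Ob}V$ is computed afterwards, by a lemma of Pedersen, Poon and Swann \cite{PPS}. What shortens the argument here is to begin with $\nabla^{Ob}V$ and to know in advance that it is parallel. The integral of \eqref{eqn:stokes} plays the role of the topological constraint which \cite{Pa} derives from $dH=0$ for free actions.
\end{remark}

\begin{remark}
The hypothesis $d\theta\not\equiv0$ cannot be dropped. On the product of the standard Hopf surface and a flat torus one has $(\lambda,\mu)=(2,0)$.
\end{remark}

\section{Existence of a Hopf fibration}\label{sec:hopf}

As in \cite{BFGV}, we perturb $V$ inside the closure of its flow.

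\begin{corollary}
Under the hypotheses of Theorem \ref{thm:main}, the group $S^1\times\SU(2)$ acts on $M$ isometrically with finite stabilizers. So $M$ is a Hopf fibration over a compact oriented Riemannian $4$-orbifold $N$. If $M$ is simply connected, then $\pi_1^{orb}(N)$ is trivial.
\end{corollary}

\begin{proof}
The closure of the flow of $V$ in the compact group $\operatorname{Iso}(M,g)$ is a torus, and it preserves $IV,JV,KV$. Generators of circle subgroups are dense in its Lie algebra. Since $M$ is compact, we can choose such a generator $V'$ so close to $V$ that $g(V',V)>0$ everywhere. Then $V',IV,JV,KV$ are pointwise independent Killing fields spanning $\mathfrak{u}(1)\oplus\mathfrak{su}(2)$. They integrate to an action of $S^1\times\SU(2)$ with finite stabilizers.

The orbits are finite quotients of the Hopf surface $S^1\times\SU(2)$, and the orbit space $N$ is a compact Riemannian orbifold. As $M$ is oriented and the group is connected, $N$ is oriented and $\pi_1(M)\to\pi_1^{orb}(N)$ is surjective.
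\end{proof}

\section{The soliton potential}\label{sec:potential}

The pointwise form of \eqref{eqn:stokes} says what remains of (B).

\begin{proposition}\label{prop:potential}
Under the hypotheses of Theorem \ref{thm:main},
\begin{equation}\label{eqn:potential}
\Delta f=\tfrac32-\sum_{a=0}^3|F_a^-|^2 .
\end{equation}
In particular, $f$ is constant if and only if $\sum_a|F_a^-|^2$ is constant.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:parallel}, $\grad f$ lies in $\F^\perp$. Let $X\in\F^\perp$ be a unit vector, and use the frame $V_0,\dots,V_3,X,IX,JX,KX$ in \eqref{eqn:lee}. Since $H(IX,V_a,V_b)=-g([V_a,V_b],IX)=0$, we find
\[
df(X)=\theta(X)=-H(IX,JX,KX).
\]
Hence $H\wedge\nu=-\iota_{\grad f}\vol$, and the left-hand side of \eqref{eqn:stokes} is $-\Delta f\,\vol$.

By Lemma \ref{lem:parallel} and \eqref{eqn:rotation} with $S=\operatorname{Id}$, the endomorphisms $T_V$ and $T_{LV}+\frac12L$ commute with $I,J,K$. So $F_0^+=0$, while $F_1^+,F_2^+,F_3^+$ are the restrictions of $-\frac12\omega_I,-\frac12\omega_J,-\frac12\omega_K$ to $\F^\perp$. Each of these three has squared norm $\frac12$, which gives \eqref{eqn:potential}. The last claim holds because $M$ is compact.
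\end{proof}

\begin{remark}
In \cite{BFGV}, assertion (B) is obtained by comparing two equations for $\Delta f$ which differ by $2|\grad f|^2$. The second one uses the value $\Delta f+|\grad f|^2$ for $dIdf\wedge\omega_I^T$ on an oriented orthonormal frame of $\F^\perp$, where $\omega_I^T$ is the $\F^\perp$-part of $\omega_I$. The correct value is $\Delta f-|\grad f|^2$; the discrepancy comes from the sign discussed in Remark \ref{rmk:sign}. After this correction both equations reduce to \eqref{eqn:potential}.
\end{remark}

We now construct counterexamples to (B). Identify $\mathfrak{su}(3)$ with the left-invariant vector fields on $\SU(3)$, and write
\[
\mathfrak{su}(3)=\R e_0\oplus\mathfrak{su}(2)\oplus\mathfrak m .
\]
Here $\mathfrak{su}(2)$ is the upper left block, with a basis $e_1,e_2,e_3$ such that $[e_1,e_2]=e_3$ and cyclically. The vector $e_0$ is a real multiple of $i\operatorname{diag}(1,1,-2)$, and $\mathfrak m\cong\C^2$ is the off-diagonal block. Let $g_0$ be the bi-invariant metric for which $e_1,e_2,e_3$ are orthonormal, and scale $e_0$ to have unit length.

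Joyce's structure \cite{Jo} is defined as follows. On $\R e_0\oplus\mathfrak{su}(2)$, identify $e_0,e_1,e_2,e_3$ with the quaternions $1,\mathbf i,\mathbf j,\mathbf k$, and let $I,J,K$ be left multiplication by $\mathbf i,\mathbf j,\mathbf k$. On $\mathfrak m$, let them be $2\ad e_1$, $2\ad e_2$, $2\ad e_3$. Choose a unit vector $e_4\in\mathfrak m$ and put $e_5=Ie_4$, $e_6=Je_4$, $e_7=Ke_4$. Then $e_0,\dots,e_7$ is orthonormal and $Ie_{2j}=e_{2j+1}$.

Let $X$ be the \emph{right}-invariant vector field equal to $e_0$ at the identity. It is a unit Killing field of $g_0$, and it commutes with every $e_a$. The closed bi-invariant $3$-form $H_0=-g_0([\cdot,\cdot],\cdot)$ satisfies, by the Maurer--Cartan equations,
\begin{equation}\label{eqn:MC}
d\big(g_0(e_a,\cdot)\big)=\iota_{e_a}H_0,\qquad d\big(g_0(X,\cdot)\big)=-\iota_XH_0 .
\end{equation}
For $t\in\R$ put
\[
E_0=\cosh t\;e_0+\sinh t\;X,\qquad E_a=e_a\quad(1\le a\le7).
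\]
At $u\in\SU(3)$ we have $g_0(X,e_0)=g_0(\operatorname{Ad}_{u^{-1}}e_0,e_0)=\frac12(3|u_{33}|^2-1)$. Hence
\[
h:=g_0(E_0,e_0)=\cosh t+\tfrac12\big(3|u_{33}|^2-1\big)\sinh t>0,
\]
and $E_0,\dots,E_7$ is a global frame. Let $(I_t,J_t,K_t,g_t)$ be the image of $(I,J,K,g_0)$ under the bundle automorphism $e_a\mapsto E_a$.

\begin{theorem}\label{thm:example}
For every $t$, the structure $(I_t,J_t,K_t,g_t)$ on the compact simply connected $8$-manifold $\SU(3)$ is strong HKT and not hyper-K\"ahler. It has $V=E_0$ and, up to an additive constant, $f=-\log h$. In particular $f$ is not constant when $t\ne0$.
\end{theorem}

\begin{proof}
We work with $I_t$ and write $\omega=g_t(I_t\cdot,\cdot)$. Steps 1 and 2 apply equally to $J_t$ and $K_t$, after permuting $e_1,e_2,e_3$ cyclically.

\smallskip
\emph{Step 1: integrability.} The eigenvalues of $\ad e_1$ on $\mathfrak{su}(3)\otimes\C$ are $0,\pm\frac i2,\pm i$. Let $\mathfrak n$ be the sum of the eigenspaces for $\frac i2$ and $i$. It is a subalgebra normalized by $e_0$ and $e_1$, and it lies in the complex span of $e_2,\dots,e_7$. The bundle $T^{1,0}$ of $I_t$ is spanned by the four-dimensional space of vector fields
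\[
\mathfrak b=\C(E_0-ie_1)\oplus\mathfrak n .
\]
Since $X$ commutes with left-invariant fields, $[\mathfrak b,\mathfrak b]\subset\mathfrak n$. So $I_t$ is integrable.

\smallskip
\emph{Step 2: the torsion.} Define a bundle map $\xi$ from vectors to $1$-forms by
\[
\xi(E_0)=g_0(\cosh t\;e_0-\sinh t\;X,\,\cdot\,),\qquad\xi(E_a)=g_0(e_a,\cdot)\quad(1\le a\le7).
\]
By \eqref{eqn:MC}, $d(\xi(E_a))=\iota_{E_a}H_0$ for all $a$. As $X$ and $e_0$ are unit vectors for $g_0$, we have $\xi(E_a)(E_b)+\xi(E_b)(E_a)=2\delta_{ab}$. Hence there is a real $2$-form $B$, independent of the choice of complex structure, such that
\[
\xi(Y)=g_t(Y,\cdot)+\iota_YB\qquad\text{for all }Y .
\]
Put $\beta=B-i\omega$, so that $\iota_Z\beta=\xi(Z)$ for $Z$ of type $(1,0)$. For $Z\in\mathfrak b$ and $W\in\mathfrak n$, Cartan's formula gives
\[
\iota_W\iota_Zd\beta=\Lie_Z\big(\xi(W)\big)-\xi([Z,W])-\iota_Wd\big(\xi(Z)\big)=-\iota_W\iota_ZH_0 .
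\]
The first two terms cancel because $\Lie_Zg_0=0$ and $\xi$ agrees with $g_0$ on $\mathfrak n$, which contains both $W$ and $[Z,W]$.

Since $\mathfrak n$ has codimension one in $\mathfrak b$, the form $H_0+dB-i\,d\omega$ vanishes whenever two of its arguments have type $(1,0)$. The same is true of $d\omega(I_t\cdot,I_t\cdot,I_t\cdot)-i\,d\omega$, because $d\omega$ has no $(3,0)$-part. A real $3$-form is determined by its parts of type $(3,0)$ and $(2,1)$. So the Bismut torsion of $(I_t,g_t)$ is $H_0+dB$. This form is closed and is the same for $I_t,J_t,K_t$. Thus the structure is strong HKT.

\smallskip
\emph{Step 3: the Lee form.} Let $\vol_t$ be the volume form of $g_t$, and let $E^0,\dots,E^7$ be the coframe dual to $E_0,\dots,E_7$. Then $\vol_0=h\vol_t$, and therefore
\[
\tfrac16\,h\,\omega^3=\sum_{j=0}^3\iota_{E_{2j+1}}\iota_{E_{2j}}\vol_0 .
\]
Each $E_a$ preserves $\vol_0$, so Cartan's formula and $[E_0,E_1]=0$ give
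\[
d\big(\tfrac16\,h\,\omega^3\big)=-\iota_U\vol_0,\qquad U=[e_2,e_3]+[e_4,e_5]+[e_6,e_7].
\]
The vector $[e_4,e_5]+[e_6,e_7]$ lies in $\R e_0\oplus\mathfrak{su}(2)$. Its inner product with an element $Y$ of this subalgebra is $-\frac12\tr_{\mathfrak m}(I\circ\ad Y)$. This equals $1$ for $Y=e_1$, and $0$ for $Y=e_2,e_3$. It also vanishes for $Y=e_0$, because $I\circ\ad e_0$ anticommutes with $J$. Hence $U=2e_1$. As $-\iota_{E_1}\vol_t=\frac16E^0\wedge\omega^3$, we obtain $d(h\,\omega^3)=2E^0\wedge h\,\omega^3$, that is,
\[
\theta=2E^0-d\log h .
\]

The field $E_0$ preserves $g_0$, $e_0$ and itself. So it preserves $h$, and hence $\vol_t$. The Killing field $V$ of $g_t$ also preserves $\vol_t$. Therefore $2(E_0-V)=\grad(f+\log h)$ is divergence-free, and $f+\log h$ is constant. So $V=E_0$, and since $V\neq0$ the structure is not hyper-K\"ahler.
\end{proof}

\begin{remark}
The failure of (B) does not depend on sign conventions, since $\delta\theta=\Delta\log h\not\equiv0$ for $t\neq0$. On a local product of a hyper-K\"ahler manifold and a Bismut-flat group manifold, the Lee form is parallel and hence co-closed. So these examples also give a negative answer to Question \ref{qst}.
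\end{remark}

\begin{remark}
The method of construction is not new. It is the $O(d,d)$, or current--current, deformation of a Wess--Zumino--Witten model due to Hassan and Sen \cite{HS}, applied to the pair $e_0,X$. Hassan \cite{Ha} studied the preservation of extended supersymmetry under such deformations, and Cusenza \cite{Cu} proves the related statement for T-duality of strong HKT structures. Step 2 is a direct form of the Courant involutivity criterion of Gualtieri \cite{Gu}. Inhomogeneous hypercomplex structures on $\SU(3)$ are also well known \cite{BGM}. We have not found Theorem \ref{thm:example}, or its consequence for (B), in the literature.
\end{remark}

\end{document}
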